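\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bn}{\mathbf n}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bD}{\mathbf D}
\newcommand{\bF}{\mathbf F}
\newcommand{\bH}{\mathbf H}
\newcommand{\bL}{\mathbf L}
\newcommand{\bT}{\mathbf T}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
\newcommand{\KK}{\mathcal K}
\newcommand{\WW}{\mathcal W}
\newcommand{\FF}{\mathcal F}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\intO}{\int_\Omega}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\ds}{\,\mathrm ds}
\newcommand{\dH}{\,\mathrm d\mathcal H}
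\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\newcommand{\psido}{\psi_{\mathrm{do}}}
\newcommand{\psilog}{\psi_{\log}}

\begin{document}

\title{A short existence proof for a Cahn--Hilliard--Brinkman model with singular potentials and source terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ebenbeck and Lam established the existence of global weak solutions to a Cahn--Hilliard--Brinkman model for tumour growth with solution-dependent sources and with either the double obstacle or the logarithmic potential. We give a short proof of their theorem which treats both potentials at once. The potential is never regularised, and no existence result for regular potentials is used. Nutrient, velocity and pressure are expressed through the phase field, so that the system becomes a perturbed gradient flow, and three elementary inequalities at fixed time control the energy, the mass and the mean of the chemical potential. The argument covers pure phases as initial data, needs no additional hypotheses in the logarithmic case, and gives the energy balance as an equality. It also yields stationary weak solutions.
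\end{abstract}

\section{Introduction}
In phase field models of tumour growth, cells proliferate and die, so neither the mass of a phase nor the volume of the mixture is conserved. This makes it delicate to use potentials that confine the phase field to its physical range. Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded domain with boundary $\Sigma$ and outer unit normal $\bn$, and let $T>0$. We study, in $\Omega_T:=\Omega\times(0,T)$, the Cahn--Hilliard--Brinkman (CHB) system
\begin{subequations}\label{sys}
\begin{align}
\Div\bv&=\Gamma_{\bv}(\varphi,\sigma),\label{sys:div}\\
-\Div\bT(\bv,p)+\nu\bv&=(\mu+\chi\sigma)\nabla\varphi,\\
\partial_t\varphi+\Div(\varphi\bv)-\Delta\mu&=\Gamma_\varphi(\varphi,\sigma),\\
\mu&=\psi'(\varphi)-\Delta\varphi-\chi\sigma,\\
0&=\Delta\sigma-h(\varphi)\sigma,
\end{align}
\end{subequations}
where $\bT(\bv,p):=2\eta(\varphi)\bD\bv+(\lambda(\varphi)\Div\bv-p)\mathbf I$ and $\bD\bv:=\frac12(\nabla\bv+\nabla\bv^\top)$. The unknowns are the difference $\varphi$ between the volume fractions of tumour and host cells, the chemical potential $\mu$, the nutrient $\sigma$, the velocity $\bv$ and the pressure $p$. The boundary and initial conditions are
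\begin{equation}\label{bic}
\begin{gathered}
\partial_\bn\mu=\partial_\bn\varphi=0,\quad \partial_\bn\sigma=K(1-\sigma),\quad \bT(\bv,p)\bn=\mathbf 0\quad\text{on }\Sigma\times(0,T),\\
\varphi(0)=\varphi_0\quad\text{in }\Omega.
\end{gathered}
\end{equation}
The potential $\psi$ equals $+\infty$ outside $[-1,1]$. On $[-1,1]$ it is one of the continuous functions
\[
\psido(r)=\tfrac12(1-r^2),\qquad
\psilog(r)=\tfrac\theta2\big((1+r)\log(1+r)+(1-r)\log(1-r)\big)+\tfrac{\theta_c}2(1-r^2),
\]
where $0<\theta<\theta_c$.

Global existence of weak solutions to \eqref{sys}--\eqref{bic} is the main theorem of Ebenbeck and Lam \cite[Thm.~1]{EL}. The central difficulty is to bound the mean value of $\mu$, for which the mean value of $\varphi$ has to be kept away from $\pm1$. Both the sources and the flow through $\Sigma$ change the latter. The proof in \cite{EL} starts from the existence theorem of Ebenbeck and Garcke \cite{EG} for regular potentials. It uses a separate approximation for each singular potential, extensions of the sources beyond $[-1,1]$, and a series of inequalities for the approximate potentials. The mean values are then handled by a preliminary passage to the limit and an argument by contradiction, following Garcke, Lam and Styles \cite{GLS}.

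In the later works on related systems that we know of, the flow does not enter this part of the analysis. Colli, Gilardi, Signori and Sprekels \cite{CGSS} impose a Dirichlet condition on $\mu$, so that its mean value plays no role. Giorgini, Lam, Rocca and Schimperna \cite{GLRS} use a boundary condition that removes the velocity from the mass balance. For a Cahn--Hilliard equation without flow and with a different class of sources, Grasselli, Scarpa and Signori \cite{GSS} show that the mean of $\varphi$ leaves a pure initial phase at a linear rate, and they obtain $\mu\in L^q(0,T;H^1(\Omega))$ for exponents $q<2$.

Our proof keeps the constraint $|\varphi|\le1$ at every stage. Then $\psi(\varphi)$ is bounded, and so the singular part $\nabla\psi(\varphi)$ of the capillary force is bounded in the dual of $H^1$ without any estimate. The system reduces to
\[
\partial_t\varphi-\Delta w=G(\varphi),\qquad w\in\partial J(\varphi),
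\]
where $J$ is the convex part of the energy and $G$ is compact. We add $\delta w$ to the left-hand side, solve by Schaefer's fixed point theorem, and let $\delta\to0$. The uniform bounds come from the three inequalities of Proposition~\ref{prop:key}. The second of these is the main new point. It shows that the convection term is small when one phase is almost absent, and it gives a linear differential inequality for the mass of each phase. None of the ingredients of \cite{EL} listed above is needed.

Several of our tools are borrowed. The use of the sign of the sources at $\pm1$ is due to \cite{EL,GLS}. Writing the singular force as a gradient and, for the stationary problem, eliminating $(\sigma,\bv,p)$ also appear in \cite{EL}. The subdifferential treatment of the Cahn--Hilliard equation goes back to \cite{KNP}, see also \cite{AW}, and adding $\delta w$ to make the Neumann Laplacian invertible is a familiar device. A fixed point argument in the forcing term is \^Otani's approach to non-monotone perturbations \cite{Otani}. The $L^4(0,T;H^2)$ estimate is that of \cite{GGW}, a direct bound on the pressure in the energy estimate is used in \cite{GLRS}, and the idea of exploiting linear detachment from a pure phase is taken from \cite{GSS}.

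Section~\ref{sec:main} lists the classical results we rely on and states the theorems. Section~\ref{sec:time} contains the proof of the main theorem, and Section~\ref{sec:stat} applies the same inequalities to the stationary problem. The Darcy variant considered in \cite{EL} is not treated here.

\section{Main results}\label{sec:main}
\subsection{Notation and preliminaries}
We write $L^q$, $W^{k,q}$ and $H^k$ for the usual spaces on $\Omega$, in boldface for vector fields, and $L^q(X):=L^q(0,T;X)$. The norm and inner product of $L^2$ are $\norm\cdot$ and $(\cdot,\cdot)$, duality pairings are $\inn\cdot\cdot$, and $f_\Omega$ is the mean value of $f$. We set
\[
H^2_n:=\{f\in H^2:\partial_\bn f=0\text{ on }\Sigma\},\qquad
\KK:=\{f\in H^1:|f|\le1\text{ a.e.}\},\qquad \WW:=\KK\cap H^2_n.
\]
We freely use the inequalities of Sobolev, Poincar\'e and Korn, Rellich's theorem, and $H^2$-regularity for the Laplacian. In particular $\norm{\nabla f}_{\bL^6}\le C\norm{\Delta f}$ for $f\in H^2_n$. We also use that $L^\infty(H^1)\cap H^1(0,T;(H^1)^*)$ embeds compactly into $C^0([0,T];L^2)$, see \cite[Cor.~4]{Simon}. Beyond this, we need three textbook results.

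\begin{lem}[{\cite[Thm.~3.6, Lem.~3.3, Ex.~2.3.3, Prop.~2.5]{Brezis}}]\label{lem:Brezis}
Let $X$ be a Hilbert space and let $J:X\to(-\infty,\infty]$ be proper, convex and lower semicontinuous, with subdifferential $\partial_XJ$.
\begin{enumerate}[label=$(\mathrm{\roman*})$]
\item If $g\in L^2(X)$ and $J(u_0)<\infty$, there is exactly one $u\in H^1(0,T;X)$ with $u(0)=u_0$ and $g-u'\in\partial_XJ(u)$ a.e.\ in $(0,T)$.
\item If $u\in H^1(0,T;X)$, $z\in L^2(X)$ and $z\in\partial_XJ(u)$ a.e., then $J(u)$ is absolutely continuous on $[0,T]$ with derivative $(z,u')_X$.
\item If $u_n\to u$ and $z_n\rightharpoonup z$ in $L^2(X)$, and $z_n\in\partial_XJ(u_n)$ a.e., then $z\in\partial_XJ(u)$ a.e.
\end{enumerate}
\end{lem}

\begin{lem}[{Schaefer's theorem, \cite[Thm.~11.3]{GT}}]\label{lem:Schaefer}
Let $X$ be a Hilbert space, and let $\FF:X\to X$ satisfy $\FF(g_n)\to\FF(g)$ whenever $g_n\rightharpoonup g$, so that $\FF$ is continuous and compact. If the set $\{g:g=s\FF(g)\text{ for some }s\in[0,1]\}$ is bounded, then $\FF$ has a fixed point.
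\end{lem}

\begin{lem}[{\cite[Ch.~I, \S4.1]{GR}}]\label{lem:saddle}
Let $X$ and $M$ be Hilbert spaces, $a$ a bounded coercive bilinear form on $X$, and $\Lambda:X\to M$ a bounded linear surjection. Then $(v,p)\mapsto\big(a(v,\cdot)-(p,\Lambda\,\cdot)_M,\ \Lambda v\big)$ is an isomorphism from $X\times M$ onto $X^*\times M$. The norm of its inverse is bounded in terms of $\Lambda$ and the continuity and coercivity constants of $a$.
\end{lem}

\subsection{The time-dependent problem}
The notion of solution is that of \cite{EL}. We abbreviate
\[
S(r,s):=\Gamma_\varphi(r,s)-r\,\Gamma_\bv(r,s),\qquad
E(\varphi):=\intO\tfrac12|\nabla\varphi|^2+\psi(\varphi)\dx,
\]
\[
a_\varphi(\bv,\bPhi):=\intO2\eta(\varphi)\bD\bv:\bD\bPhi+\lambda(\varphi)\Div\bv\,\Div\bPhi+\nu\,\bv\cdot\bPhi\dx.
\]

\begin{defn}\label{def:weak}
We call $(\varphi,\mu,\sigma,\bv,p)$ a weak solution to \eqref{sys}--\eqref{bic} if it satisfies $(\mathrm a)$ and $(\mathrm b)$, together with $(\mathrm c1)$ if $\psi=\psido$ and $(\mathrm c2)$ if $\psi=\psilog$.
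\begin{enumerate}
\item[$(\mathrm a)$] $\varphi\in H^1(0,T;(H^1)^*)\cap L^\infty(H^1)\cap L^2(H^2_n)$ with $\varphi(0)=\varphi_0$, and $\mu\in L^2(H^1)$, $\sigma\in L^\infty(H^2)$, $\bv\in L^2(\bH^1)$, $p\in L^2(L^2)$.
\item[$(\mathrm b)$] Equation \eqref{sys:div} holds a.e.\ in $\Omega_T$, and for a.e.\ $t$, all $\bPhi\in\bH^1$ and all $\zeta\in H^1$,
\begin{subequations}
\begin{align}
a_\varphi(\bv,\bPhi)-(p,\Div\bPhi)&=\intO(\mu+\chi\sigma)\nabla\varphi\cdot\bPhi\dx,\label{w:v}\\
\inn{\partial_t\varphi}\zeta+(\nabla\mu,\nabla\zeta)&=(S(\varphi,\sigma)-\bv\cdot\nabla\varphi,\zeta),\label{w:phi}\\
(\nabla\sigma,\nabla\zeta)+(h(\varphi)\sigma,\zeta)+K\int_\Sigma\sigma\zeta\dH&=K\int_\Sigma\zeta\dH.\label{w:sigma}
\end{align}
\end{subequations}
\item[$(\mathrm c1)$] For a.e.\ $t$ we have $\varphi\in\KK$ and $(\mu+\chi\sigma+\varphi,\zeta-\varphi)\le(\nabla\varphi,\nabla(\zeta-\varphi))$ for all $\zeta\in\KK$.
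\item[$(\mathrm c2)$] $|\varphi|<1$ a.e.\ in $\Omega_T$, and $(\mu+\chi\sigma-\psilog'(\varphi),\zeta)=(\nabla\varphi,\nabla\zeta)$ for a.e.\ $t$ and all $\zeta\in H^1$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:time}
Let $\psi\in\{\psido,\psilog\}$ and assume the following.
\begin{enumerate}[label=$(\mathrm{H\arabic*})$,ref=$\mathrm{H\arabic*}$]
\item\label{H1} $\Omega\subset\R^d$, $d\in\{2,3\}$, is a bounded domain of class $C^3$, and $\nu,K>0$, $\chi\ge0$.
\item\label{H2} $\eta,\lambda,h\in C^0([-1,1])$ with $\eta>0$ and $\lambda,h\ge0$.
\item\label{H3} $\Gamma_\bv,\Gamma_\varphi\in C^0([-1,1]\times[0,1])$, and $S(1,s)<0<S(-1,s)$ for all $s\in[0,1]$.
\end{enumerate}
Then for every $\varphi_0\in\KK$ there is a weak solution to \eqref{sys}--\eqref{bic} with $0\le\sigma\le1$ a.e.\ in $\Omega_T$. For all $t\in[0,T]$ and all $\bu\in L^2(\bH^1)$ with $\Div\bu=\Gamma_\bv(\varphi,\sigma)$, it satisfies
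\begin{equation}\label{energy}
\begin{aligned}
&E(\varphi(t))+\int_0^t\!\intO|\nabla\mu|^2+2\eta(\varphi)|\bD\bv|^2+\nu|\bv|^2\dx\ds\\
&\quad=E(\varphi_0)+\int_0^t\!\intO-\chi\nabla\mu\cdot\nabla\sigma+\big(S(\varphi,\sigma)-\nabla\varphi\cdot\bu\big)(\mu+\chi\sigma)\dx\ds\\
&\qquad+\int_0^t\!\intO2\eta(\varphi)\bD\bv:\bD\bu+\nu\,\bv\cdot\bu\dx\ds.
\end{aligned}
\end{equation}
\end{thm}

\begin{rem}
Theorem~\ref{thm:time} contains \cite[Thm.~1]{EL}. There, \eqref{H1} and a stronger form of \eqref{H2} are assumed, and the sources are $\Gamma_i(r,s)=b_i(r)s+f_i(r)$, $i\in\{\bv,\varphi\}$, with continuous coefficients such that
\[
b_\bv(\pm1)=b_\varphi(\pm1)=0,\qquad f_\varphi(1)-f_\bv(1)<0<f_\varphi(-1)+f_\bv(-1).
\]
This implies \eqref{H3}. The further conditions $(\mathrm{C1})$--$(\mathrm{C3})$, which \cite{EL} imposes on $b_\varphi$ and $\varphi_0$ when $\psi=\psilog$, are not needed. In that case $\mu+\chi\sigma=\psilog'(\varphi)-\Delta\varphi$, so \eqref{energy} is the energy inequality of \cite{EL}, with equality.
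\end{rem}

\subsection{The stationary problem}
A stationary weak solution is a quintuple in $H^2_n\times H^1\times H^2\times\bH^1\times L^2$ that satisfies $(\mathrm b)$ with $\partial_t\varphi=0$, and $(\mathrm c1)$ or $(\mathrm c2)$ according to the potential. As a by-product we obtain the existence assertion of \cite[Thm.~2]{EL}. The higher regularity stated there is a matter of linear elliptic theory, which we do not revisit.

\begin{thm}\label{thm:stat}
Let $\psi\in\{\psido,\psilog\}$ and assume \eqref{H1}--\eqref{H3}. Then there is a stationary weak solution with $0\le\sigma\le1$.
\end{thm}

\section{Proof of Theorem \ref{thm:time} -- Time-dependent solutions}\label{sec:time}
The letters $c$ and $C$ denote positive constants that depend only on $\psi$ and the data in \eqref{H1}--\eqref{H3}. From Section~\ref{sec:approx} on they may also depend on $T$ and $\varphi_0$. They never depend on the parameter $\delta$.

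\subsection{The singular potentials and their properties}
Let $\Theta:=2$ for $\psido$ and $\Theta:=\theta_c$ for $\psilog$, and set $\hat\beta(r):=\psi(r)+\frac\Theta2r^2$. In both cases $\hat\beta$ is nonnegative and strictly convex on $[-1,1]$, and it is $C^1$ on $(-1,1)$ with $\hat\beta'(0)=0$. Since $\hat\beta'\in L^6(-1,1)$, it is H\"older continuous on $[-1,1]$ with exponent $\frac56$. We denote its subdifferential by $\beta$ and define
\[
J(\varphi):=\intO\tfrac12|\nabla\varphi|^2+\hat\beta(\varphi)\dx\quad\text{if }\varphi\in\KK,\qquad J(\varphi):=\infty\quad\text{otherwise}.
\]
The sublevel sets of this convex functional are weakly compact in $H^1$, so $J$ is lower semicontinuous on $L^2$ and on $(H^1)^*$. We write $\partial J$ for its subdifferential in $L^2$. Thus $w\in\partial J(\varphi)$ means that $\varphi\in\KK$, $w\in L^2$ and
\begin{equation}\label{sub}
(w,\zeta-\varphi)\le J(\zeta)-J(\varphi)\qquad\text{for all }\zeta\in\KK.
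\end{equation}
The next lemma is classical. We include a proof, based on a resolvent argument of Brezis \cite[Ch.~IV]{Brezis}.

\begin{lem}\label{lem:sub}
Let $w\in\partial J(\varphi)$. Then $\varphi\in\WW$ and $\norm{\Delta\varphi}^2\le-(w,\Delta\varphi)$. The function $\xi:=w+\Delta\varphi$ satisfies $\xi\in\beta(\varphi)$ a.e., and $\hat\beta(\varphi)$ has the weak gradient $\xi\nabla\varphi\in\bL^{3/2}$.
\end{lem}

\begin{proof}
For $\tau>0$, the resolvent $R_\tau:=(I-\tau\Delta)^{-1}:L^2\to H^2_n$ preserves order, constants and integrals. Hence $\varphi_\tau:=R_\tau\varphi\in\KK$, and $\ell(\varphi_\tau)=R_\tau\ell(\varphi)\le R_\tau\hat\beta(\varphi)$ for every affine function $\ell\le\hat\beta$. Taking the supremum over $\ell$ and integrating gives $\intO\hat\beta(\varphi_\tau)\dx\le\intO\hat\beta(\varphi)\dx$. As $\varphi_\tau-\varphi=\tau\Delta\varphi_\tau$, the choice $\zeta=\varphi_\tau$ in \eqref{sub} yields
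\[
\tau(w,\Delta\varphi_\tau)\le\tfrac12\norm{\nabla\varphi_\tau}^2-\tfrac12\norm{\nabla\varphi}^2\le(\nabla\varphi_\tau,\nabla(\varphi_\tau-\varphi))=-\tau\norm{\Delta\varphi_\tau}^2.
\]
So $\norm{\Delta\varphi_\tau}\le\norm w$ and $\varphi_\tau\rightharpoonup\varphi$ in $H^2_n$ as $\tau\to0$. The first two claims follow.

Now use $\varphi+s(\zeta-\varphi)$ in \eqref{sub}, divide by $s$ and let $s\downarrow0$. By convexity of $\hat\beta$,
\[
(\xi,\zeta-\varphi)\le\intO\hat\beta(\zeta)-\hat\beta(\varphi)\dx
\]
for $\zeta\in\KK$, and by density for all measurable $\zeta:\Omega\to[-1,1]$. Taking $\zeta$ constant on an arbitrary measurable set and equal to $\varphi$ elsewhere shows that $\xi\in\beta(\varphi)$ a.e.

Finally, for $\rho\in(0,1)$ the gradient $\nabla\hat\beta(\rho\varphi)=\rho\hat\beta'(\rho\varphi)\nabla\varphi$ is dominated by $|\xi||\nabla\varphi|\in L^{3/2}$. It tends a.e.\ to $\xi\nabla\varphi$ as $\rho\uparrow1$, because $\nabla\varphi=0$ a.e.\ on $\{|\varphi|=1\}$. This proves the last claim.
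\end{proof}

\subsection{Reduction to a single equation}
Let $\varphi\in\WW$. By the Lax--Milgram theorem, \eqref{w:sigma} has a unique solution $\sigma_\varphi\in H^1$. Testing with $\min(\sigma_\varphi,0)$ and $\max(\sigma_\varphi-1,0)$, and then using elliptic regularity, we get
\begin{equation}\label{sigma}
0\le\sigma_\varphi\le1,\qquad\norm{\sigma_\varphi}_{H^2}\le C.
\end{equation}
In particular, the source terms evaluated at $(\varphi,\sigma_\varphi)$ are uniformly bounded. Define $\bF_\varphi\in(\bH^1)^*$ by
\[
\inn{\bF_\varphi}\bPhi:=\int_\Sigma\psi(\varphi)\,\bPhi\cdot\bn\dH-\intO\big(\psi(\varphi)\Div\bPhi+\Delta\varphi\,\nabla\varphi\cdot\bPhi\big)\dx.
\]
This is the capillary force: by Lemma~\ref{lem:sub} and the divergence theorem,
\begin{equation}\label{force}
\inn{\bF_\varphi}\bPhi=\intO(w-\Theta\varphi)\nabla\varphi\cdot\bPhi\dx\qquad\text{whenever }w\in\partial J(\varphi).
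\end{equation}
The form $a_\varphi$ is bounded and, by Korn's inequality, coercive on $\bH^1$, uniformly in $\varphi$. The map $\Div:\bH^1\to L^2$ is onto, because $\Delta:H^2\cap H^1_0\to L^2$ is. Lemma~\ref{lem:saddle} therefore gives a unique pair $(\bv_\varphi,p_\varphi)\in\bH^1\times L^2$ with
\begin{equation}\label{brink}
a_\varphi(\bv_\varphi,\bPhi)-(p_\varphi,\Div\bPhi)=\inn{\bF_\varphi}\bPhi\quad\text{for all }\bPhi\in\bH^1,\qquad\Div\bv_\varphi=\Gamma_\bv(\varphi,\sigma_\varphi).
\end{equation}
Since $\psi$ is bounded on $[-1,1]$, we have $\norm{\bF_\varphi}_{(\bH^1)^*}\le C(1+\norm{\Delta\varphi}\norm{\nabla\varphi}_{\bL^3})$. Interpolating $\bL^3$ between $\bL^2$ and $\bL^6$, we obtain
\begin{equation}\label{vp}
\norm{\bv_\varphi}_{\bH^1}+\norm{p_\varphi}\le C\big(1+\norm{\nabla\varphi}^{1/2}\norm{\Delta\varphi}^{3/2}\big).
\end{equation}
We collect the lower order terms of \eqref{w:phi} in the map $G:\WW\to(H^1)^*$,
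\[
\inn{G(\varphi)}\zeta:=\big(S(\varphi,\sigma_\varphi)-\bv_\varphi\cdot\nabla\varphi,\zeta\big)+\big(\nabla(\Theta\varphi+\chi\sigma_\varphi),\nabla\zeta\big).
\]
By the embedding $H^1\subset L^4$,
\begin{equation}\label{G}
\norm{G(\varphi)}_{(H^1)^*}\le C(1+\norm{\nabla\varphi})(1+\norm{\bv_\varphi}_{\bH^1}).
\end{equation}

\begin{lem}\label{lem:cont}
If $\varphi_n\in\WW$ and $\varphi_n\rightharpoonup\varphi$ in $H^2$, then $(\sigma_{\varphi_n},\bv_{\varphi_n},p_{\varphi_n})\to(\sigma_\varphi,\bv_\varphi,p_\varphi)$ in $H^1\times\bH^1\times L^2$, and $G(\varphi_n)\to G(\varphi)$ in $(H^1)^*$.
\end{lem}

\begin{proof}
We have $\varphi_n\to\varphi$ in $C^0(\overline\Omega)\cap W^{1,4}$. Hence the isomorphisms defined by the left-hand sides of \eqref{w:sigma} and \eqref{brink} converge in operator norm, and so do their inverses. This gives the convergence of $\sigma_{\varphi_n}$, and then that of the source terms in $L^2$. Next, $\psi(\varphi_n)\to\psi(\varphi)$ uniformly, and $\Delta\varphi_n\nabla\varphi_n\rightharpoonup\Delta\varphi\nabla\varphi$ in $\bL^{4/3}$, which embeds compactly into $(\bH^1)^*$. Thus $\bF_{\varphi_n}\to\bF_\varphi$ in $(\bH^1)^*$. The convergence of $(\bv_{\varphi_n},p_{\varphi_n})$ follows, and with it that of $G(\varphi_n)$.
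\end{proof}

\subsection{The key estimates}
For $\delta\in(0,1]$, define the isomorphism $L_\delta:H^1\to(H^1)^*$ and the norm $\norm\cdot_\delta$ by
\[
\inn{L_\delta w}\zeta:=(\nabla w,\nabla\zeta)+\delta(w,\zeta),\qquad\norm w_\delta^2:=\inn{L_\delta w}w.
\]
Note that $\norm{L_\delta w}_{(H^1)^*}\le\norm w_\delta$. We measure the distance of $\varphi\in\KK$ from the pure phases $\pm1$ by
\[
y_\pm:=\intO(1\mp\varphi)\dx\in[0,2|\Omega|].
\]
From $0\le1\mp\varphi\le2$, the H\"older continuity of $\hat\beta$ and H\"older's inequality, we have
\begin{equation}\label{y}
\norm{1\mp\varphi}^2\le2y_\pm,\qquad\norm{1\mp\varphi}_{L^{6/5}}\le Cy_\pm^{5/6},\qquad J(\pm1)-J(\varphi)\le Cy_\pm^{5/6}.
\end{equation}

\begin{prop}\label{prop:key}
Let $\delta\in(0,1]$, $w\in H^1\cap\partial J(\varphi)$ and $N:=\norm w_\delta$. Then, for either choice of sign,
\begin{subequations}
\begin{align}
\inn{G(\varphi)}w&\le\tfrac12N^2+C,\label{key:a}\\
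\pm\inn{L_\delta w-G(\varphi)}1&\ge c-C(1+N^2)\,y_\pm,\label{key:b}\\
\pm w_\Omega\,y_\pm&\le C(1+N)\,y_\pm^{5/6}.\label{key:c}
\end{align}
\end{subequations}
\end{prop}

\begin{proof}
We drop the subscript $\varphi$ from $\sigma$, $\bv$, $p$, and put $A:=\norm{\nabla\varphi}$ and $B:=\norm{\Delta\varphi}$. Lemma~\ref{lem:sub} and \eqref{y} give
\[
B^2\le(\nabla w,\nabla\varphi)\le AN,\qquad A^2=(\pm1-\varphi,\Delta\varphi)\le\sqrt{2y_\pm}\,B.
\]
Hence $A^4\le2y_\pm AN$, and so
\begin{equation}\label{AB}
A^3\le2y_\pm N,\qquad(AB)^2\le A^3N\le2y_\pm N^2.
\end{equation}
By \eqref{H3} and uniform continuity, there are $\kappa>0$ and $r_0\in(0,1)$ such that
\begin{equation}\label{sign}
\mp S(r,s)\ge\kappa\qquad\text{for }\pm r\in[r_0,1],\ s\in[0,1].
\end{equation}

\emph{Proof of \eqref{key:a}.} As $y_\pm\le2|\Omega|$, we have $A\le CN^{1/3}$ and $B\le CN^{2/3}$. Then \eqref{vp} gives $\norm\bv+\norm p\le C(1+N^{7/6})$. Write $w=\xi-\Delta\varphi$ with $\xi\in\beta(\varphi)$. Where $|\varphi|\ge r_0$, the function $\xi$ has the sign of $\varphi$, so $S\xi\le0$ by \eqref{sign}. Elsewhere $|\xi|\le C$. Thus $(S,w)\le C(1+B)$. Taking $\bPhi=\bv$ in \eqref{force} and \eqref{brink}, we find
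\[
-(\bv\cdot\nabla\varphi,w)=-a_\varphi(\bv,\bv)+(p,\Gamma_\bv)-\Theta(\bv\cdot\nabla\varphi,\varphi)\le C\big(\norm p+A\norm\bv\big).
\]
Altogether,
\[
\inn{G(\varphi)}w\le C\big(1+B+\norm p+A\norm\bv+(1+A)N\big)\le C(1+N^{3/2}),
\]
and Young's inequality gives \eqref{key:a}.

\emph{Proof of \eqref{key:b}.} The left-hand side equals
\[
\mp\intO S\dx\pm\intO\bv\cdot\nabla\varphi\dx\pm\delta\intO w\dx.
\]
Let $Y:=(1+N^2)y_\pm$. Since $S$ is bounded, \eqref{sign} implies $\mp S(r,s)\ge\kappa-C(1\mp r)$ on $[-1,1]\times[0,1]$. The first term is therefore at least $\kappa|\Omega|-CY$. By \eqref{vp} and \eqref{AB}, the modulus of the second term is at most
\[
A\norm\bv\le C\big(A+(AB)^{3/2}\big)\le C\big(Y^{1/3}+Y^{3/4}\big).
\]
For the third term, \eqref{sub} with $\zeta=0$ gives $(w,\varphi)\ge J(\varphi)-J(0)\ge0$. Using $\delta\norm w\le N$ and \eqref{y}, we get
\[
\pm\delta\intO w\dx\ge\delta(w,\pm1-\varphi)\ge-\sqrt{2Y}.
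\]
The sum of the three terms is thus at least $\kappa|\Omega|-C(Y^{1/3}+Y^{1/2}+Y^{3/4}+Y)$. By Young's inequality, this is at least $\frac12\kappa|\Omega|-CY$.

\emph{Proof of \eqref{key:c}.} By \eqref{sub} with $\zeta=\pm1$,
\begin{align*}
\pm w_\Omega\,y_\pm&=(w,\pm1-\varphi)-(w-w_\Omega,\pm1-\varphi)\\
&\le J(\pm1)-J(\varphi)+\norm{w-w_\Omega}_{L^6}\norm{1\mp\varphi}_{L^{6/5}}.
\end{align*}
It remains to use \eqref{y} and $\norm{w-w_\Omega}_{L^6}\le C\norm{\nabla w}\le CN$.
\end{proof}

\subsection{Approximate solutions and uniform estimates}\label{sec:approx}
Let $Z:=L^\infty(H^1)\cap H^1(0,T;(H^1)^*)$. We call a pair $(\varphi,w)\in Z\times L^2(H^1)$ \emph{admissible} if $w(t)\in\partial J(\varphi(t))$ for a.e.\ $t$. For such a pair, $\varphi$ is measurable with values in $H^2$ by Pettis' theorem, so $\sigma_\varphi$, $\bv_\varphi$, $p_\varphi$ and $G(\varphi)$ are measurable in time by Lemma~\ref{lem:cont}. The inequality $\norm{\Delta\varphi}^2\le\norm{\nabla\varphi}\norm{\nabla w}$, together with \eqref{vp} and \eqref{G}, shows that
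\begin{equation}\label{adm}
\norm\varphi_{L^4(H^2)}+\norm{\bv_\varphi}_{L^{8/3}(\bH^1)}+\norm{p_\varphi}_{L^{8/3}(L^2)}+\norm{G(\varphi)}_{L^{8/3}((H^1)^*)}\le C_M
\end{equation}
whenever $\norm\varphi_{L^\infty(H^1)}+\norm{\nabla w}_{L^2(\bL^2)}\le M$. The following lemma serves both for the fixed point argument and for the limit $\delta\to0$.

\begin{lem}\label{lem:compact}
Let $(\varphi_n,w_n)$ be admissible pairs, bounded in $Z\times L^2(H^1)$. Then there is an admissible pair $(\varphi,w)$ such that, along a subsequence,
\begin{gather*}
\varphi_n\to\varphi\ \text{ in }C^0([0,T];L^2),\qquad w_n\rightharpoonup w\ \text{ in }L^2(H^1),\\
\partial_t\varphi_n\rightharpoonup\partial_t\varphi\ \text{ and }\ G(\varphi_n)\to G(\varphi)\ \text{ in }L^2((H^1)^*).
\end{gather*}
\end{lem}

\begin{proof}
The first three limits follow from weak compactness and the compact embedding of $Z$. The pair $(\varphi,w)$ is admissible by Lemma~\ref{lem:Brezis}(iii) with $X=L^2$. For $R>0$, the set $\WW_R:=\{f\in\WW:\norm f_{H^2}\le R\}$ is compact in $L^2$. By Lemma~\ref{lem:cont}, $G$ is continuous on $\WW_R$ for the $L^2$ metric, and hence uniformly continuous. Let $I_n$ be the set of times at which both $\varphi_n(t)$ and $\varphi(t)$ lie in $\WW_R$. Then $\sup_{I_n}\norm{G(\varphi_n)-G(\varphi)}_{(H^1)^*}\to0$. By \eqref{adm} and Chebyshev's inequality, $|(0,T)\setminus I_n|\le C_MR^{-4}$. H\"older's inequality and \eqref{adm} now give
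\[
\limsup_{n\to\infty}\int_0^T\norm{G(\varphi_n)-G(\varphi)}_{(H^1)^*}^2\dt\le C_M\sup_n|(0,T)\setminus I_n|^{1/4}\le C_MR^{-1},
\]
and $R$ is arbitrary.
\end{proof}

Fix $\delta\in(0,1]$ and equip $X=(H^1)^*$ with the inner product $\inn f{L_\delta^{-1}g}$. By \eqref{sub}, we have $z\in\partial_XJ(\varphi)$ if and only if $L_\delta^{-1}z\in\partial J(\varphi)$. So Lemma~\ref{lem:Brezis}(ii) shows that, for every admissible pair, $J(\varphi)$ is absolutely continuous and
\begin{equation}\label{chain}
\ddt J(\varphi)=\inn{\partial_t\varphi}w.
\end{equation}
By Lemma~\ref{lem:Brezis}(i) and (ii), for each $g\in L^2((H^1)^*)$ there is a unique admissible pair with
\begin{equation}\label{flow}
\partial_t\varphi+L_\delta w=g,\qquad\varphi(0)=\varphi_0.
\end{equation}
By \eqref{chain}, it satisfies
\begin{equation}\label{flow:energy}
\ddt J(\varphi)+\norm w_\delta^2=\inn gw.
\end{equation}
We apply Lemma~\ref{lem:Schaefer} to the map $\FF(g):=G(\varphi)$ on $L^2((H^1)^*)$.

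Let $g_n\rightharpoonup g$. Since $\delta$ is fixed, \eqref{flow:energy} and \eqref{flow} bound the corresponding pairs in $Z\times L^2(H^1)$. Every limit provided by Lemma~\ref{lem:compact} solves \eqref{flow} with datum $g$. That solution is unique, so $\FF(g_n)\to\FF(g)$.

Next let $g=s\FF(g)$ with $s\in[0,1]$. By \eqref{flow:energy} and \eqref{key:a},
\begin{equation}\label{est:1}
J(\varphi(t))+\frac12\int_0^t\norm{w(\tau)}_\delta^2\,\mathrm d\tau\le J(\varphi_0)+Ct\qquad\text{for all }t\in[0,T].
\end{equation}
Then \eqref{adm} and \eqref{flow} give
\begin{equation}\label{est:2}
\norm g_{L^2((H^1)^*)}+\norm\varphi_Z\le C.
\end{equation}
Hence $\FF$ has a fixed point. In other words, there is an admissible pair $(\varphi_\delta,w_\delta)$ with
\begin{equation}\label{approx}
\partial_t\varphi_\delta+L_\delta w_\delta=G(\varphi_\delta),\qquad\varphi_\delta(0)=\varphi_0.
\end{equation}
It satisfies \eqref{est:1} and \eqref{est:2}, whose constants do not depend on $\delta$.

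\subsection{Estimates for the mean value of the chemical potential}
Let $N(t):=\norm{w_\delta(t)}_\delta$ and $y_\pm(t):=\intO(1\mp\varphi_\delta(t))\dx$. Testing \eqref{approx} with $\mp1$ and using \eqref{key:b}, we obtain
\[
y_\pm'\ge c-C(1+N^2)\,y_\pm\qquad\text{a.e.\ in }(0,T).
\]
By \eqref{est:1}, the integrating factor $\exp\big(C\int_0^t(1+N^2)\ds\big)$ lies between $1$ and a constant. Therefore
\[
y_\pm(t)\ge c\,(y_0+t),\qquad\text{where }y_0:=\min\{y_+(0),y_-(0)\}.
\]
We use \eqref{key:c} with the sign of $(w_\delta(t))_\Omega$ and find, for a.e.\ $t$,
\begin{equation}\label{mean}
|(w_\delta(t))_\Omega|^2\le C\,(1+N(t)^2)\,(y_0+t)^{-1/3}.
\end{equation}
If $y_0>0$, this and \eqref{est:1} bound $(w_\delta)_\Omega$ in $L^2(0,T)$.

If $y_0=0$, then $\varphi_0\equiv\pm1$. For the corresponding sign, the bound on $\partial_t\varphi_\delta$ in \eqref{est:2} gives $y_\pm(t)\le Ct^{1/2}$. So \eqref{est:1} and \eqref{y} yield
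\[
\int_0^t(1+N^2)\ds\le Ct+2\big(J(\pm1)-J(\varphi_\delta(t))\big)\le Ct^{5/12}.
\]
By \eqref{mean}, the integral of $|(w_\delta)_\Omega|^2$ over $(2^{-k-1}T,2^{-k}T)$ is then at most $C\,2^{k/3}\,2^{-5k/12}=C\,2^{-k/12}$, which is summable over $k\ge0$.

In both cases, Poincar\'e's inequality and \eqref{est:1} lead to
\begin{equation}\label{est:3}
\norm{w_\delta}_{L^2(H^1)}\le C.
\end{equation}

\subsection{Passing to the limit}\label{sec:limit}
By \eqref{est:2} and \eqref{est:3}, Lemma~\ref{lem:compact} applies along a sequence $\delta\to0$, and $\delta w_\delta\to0$ in $L^2(H^1)$. We obtain an admissible pair $(\varphi,w)$ with $\varphi(0)=\varphi_0$ and
\begin{equation}\label{limit}
\inn{\partial_t\varphi}\zeta+(\nabla w,\nabla\zeta)=\inn{G(\varphi)}\zeta\qquad\text{for a.e.\ $t$ and all }\zeta\in H^1.
\end{equation}
Set
\[
(\sigma,\bv,p):=(\sigma_\varphi,\bv_\varphi,p_\varphi),\qquad\mu:=w-\Theta\varphi-\chi\sigma.
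\]
Property $(\mathrm a)$ of Definition~\ref{def:weak} and the bounds $0\le\sigma\le1$ follow from \eqref{sigma} and \eqref{adm}. For $(\mathrm b)$, equation \eqref{w:sigma} holds by construction, \eqref{sys:div} and \eqref{w:v} follow from \eqref{force} and \eqref{brink}, and \eqref{w:phi} is \eqref{limit}.

By Lemma~\ref{lem:sub}, $\xi=\mu+\chi\sigma+\Theta\varphi+\Delta\varphi$ belongs to $\beta(\varphi)$ a.e.\ in $\Omega_T$. For $\psido$ we have $\Theta=2$ and $\hat\beta(r)=\frac12(1+r^2)$ on $[-1,1]$. The inclusion then says that
\[
(\mu+\chi\sigma+\varphi+\Delta\varphi)(r-\varphi)\le0\qquad\text{for all }r\in[-1,1],
\]
which gives $(\mathrm c1)$. For $\psilog$ the sets $\beta(\pm1)$ are empty. Hence $|\varphi|<1$ and $\mu+\chi\sigma=\psilog'(\varphi)-\Delta\varphi$ a.e., which gives $(\mathrm c2)$.

Finally, $E(\varphi)=J(\varphi)-\frac\Theta2\norm\varphi^2$ is absolutely continuous in time, and \eqref{chain} shows that
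\[
\ddt E(\varphi)=\inn{\partial_t\varphi}{w-\Theta\varphi}=\inn{\partial_t\varphi}{\mu+\chi\sigma}.
\]
Take $\zeta=\mu+\chi\sigma$ in \eqref{w:phi} and the divergence-free field $\bPhi=\bv-\bu$ in \eqref{w:v}, and add the two identities. The terms $(\mu+\chi\sigma)\nabla\varphi\cdot\bv$ cancel, and integration over $(0,t)$ gives \eqref{energy}. This proves Theorem~\ref{thm:time}.\qed

\section{Proof of Theorem \ref{thm:stat} -- Stationary solutions}\label{sec:stat}
For $w\in L^2$, let $P(w)$ be the unique minimiser over $\KK$ of the strictly convex functional $J-(w,\cdot)$. Equivalently, $w\in\partial J(P(w))$. If $w_n\to w$ in $L^2$, then $P(w_n)$ is bounded in $H^2$ by Lemma~\ref{lem:sub}, and each of its weak cluster points satisfies \eqref{sub} by lower semicontinuity. Hence $P(w_n)\rightharpoonup P(w)$ in $H^2$. By Lemma~\ref{lem:cont}, the map $G\circ P:L^2\to(H^1)^*$ is continuous.

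Fix $\delta\in(0,1]$. By Rellich's theorem, $\FF:=G\circ P\circ L_\delta^{-1}$ has the continuity property required in Lemma~\ref{lem:Schaefer}, with $X=(H^1)^*$. Suppose that $g=s\FF(g)$ with $s\in[0,1]$. Testing with $w=L_\delta^{-1}g$ and using \eqref{key:a} gives $\norm g_{(H^1)^*}\le\norm w_\delta\le C$. So there is $w_\delta\in H^1$ with
\[
L_\delta w_\delta=G(P(w_\delta)),\qquad\norm{w_\delta}_\delta\le C.
\]
For this solution the left-hand side of \eqref{key:b} vanishes, so $y_\pm\ge c$. Then \eqref{key:c} bounds $(w_\delta)_\Omega$, and thus $w_\delta$ is bounded in $H^1$. Along a sequence $\delta\to0$ we have $w_\delta\to w$ weakly in $H^1$ and strongly in $L^2$. The function $\varphi:=P(w)$ satisfies $(\nabla w,\nabla\zeta)=\inn{G(\varphi)}\zeta$ for all $\zeta\in H^1$. Defining $(\mu,\sigma,\bv,p)$ and arguing as in Section~\ref{sec:limit}, we obtain a stationary weak solution with $0\le\sigma\le1$.\qed

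\end{document}
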